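\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,microtype}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0.4ex}
\usepackage[dvipsnames]{xcolor}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathbb{N}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\load}{load}
\newcommand{\twtwa}{(\tw\boxtimes\tw\boxtimes\,\ast)}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{open}[equation]{Open Problem}
\newtheorem*{claim}{Claim}

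\title{\bf Optimal Treewidth in 3-Term Products\\ for Graphs Excluding a Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Norin and Wood proved that every $K_t$-minor-free graph is contained in
$H_1\boxtimes H_2\boxtimes K_{c(t)}$ for some graphs $H_1$ and $H_2$ with treewidth at most $t-2$. They showed that this bound cannot be lowered below $t-5$, and asked for the correct value. We prove that the answer is $t-4$ for every $t\geq16$. Neither factor can be improved on its own: for every $t\geq6$, if one factor has treewidth at most $t-5$, then the other can be forced to have treewidth at least $t-3$.

These results follow from upper and lower bounds for a general excluded minor. The same bounds show that the optimal treewidth for $K_{s,t}$-minor-free graphs is $s-2$ whenever $t\geq s\geq14$, which answers a second question of Liu, Norin and Wood in this range.
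\end{abstract}

\tableofcontents

\section{Introduction}
\label{Intro}

This paper asks how small the treewidth of the factors can be in a product structure theorem for graphs excluding a minor. We give exact answers when the excluded minor is a large complete graph or a large complete bipartite graph. First we give some background.

The \defn{strong product} $A\boxtimes B$ of graphs $A$ and $B$ is the graph on $V(A)\times V(B)$ in which two distinct vertices are adjacent whenever they are equal or adjacent in each coordinate. We say $G$ is \defn{contained} in $G'$ if $G'$ has a subgraph isomorphic to $G$. Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJMMUW} proved that every planar graph is contained in $H\boxtimes P\boxtimes K_3$, where $\tw(H)\leq3$ and $P$ is a path. They also showed that no theorem of this form holds for a minor-closed class that includes all apex graphs, such as the class of $K_6$-minor-free graphs.

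Liu, Norin and Wood~\cite{LNW} removed this obstacle by allowing a second graph of bounded treewidth in place of the path. In their notation, $\twtwa(\GG)$ is the least $k$ for which there is a constant $c$ such that each graph in the class $\GG$ is contained in some product $H_1\boxtimes H_2\boxtimes K_c$ with $\tw(H_1),\tw(H_2)\leq k$. The class of $X$-minor-free graphs is denoted by $\GG_X$.

\begin{thm}[\cite{LNW}]
\label{Previous}
\begin{enumerate}[(a)]
\item $t-5\leq\twtwa(\GG_{K_t})\leq t-2$ for $t\geq5$.
\item $s-3\leq\twtwa(\GG_{K_{s,t}})\leq s$ for $t\geq s\geq3$.
\end{enumerate}
\end{thm}

They asked for the exact value in both cases, and also for planar graphs. The planar question was settled by Distel, Hendrey, Karol, Wood and Yip~\cite{DHKWY}.

\begin{thm}[\cite{DHKWY}]
\label{Planar}
\begin{enumerate}[(a)]
\item Each planar graph is contained in some product $H_1\boxtimes H_2\boxtimes K_2$ with $\tw(H_1),\tw(H_2)\leq2$.
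\item For each $c\in\NN$, some planar graph is contained in no product $T\boxtimes H\boxtimes K_c$ in which $T$ is a tree and $\tw(H)\leq2$.
\end{enumerate}
\end{thm}

See \cite{HWY} for related results on graphs of given simple treewidth, and \cite{DHMW} for $K_t$-minor-free graphs of bounded degree. To the best of our knowledge, the bounds in Theorem~\ref{Previous} have not previously been improved for large $t$ and $s$.

\subsection{Excluding a Complete Graph}

Our main result lowers the treewidth of both factors by 2.

\begin{thm}
\label{KtUpper}
For any integer $t\geq16$ there exists $c\in\NN$ such that every $K_t$-minor-free graph is contained in $H_1\boxtimes H_2\boxtimes K_c$, where $\tw(H_1)\leq t-4$ and $\tw(H_2)\leq t-4$.
\end{thm}

Neither of these two bounds can be reduced while keeping the other.

\begin{thm}
\label{KtLower}
For any integers $t\geq6$ and $c\geq1$ there is a $K_t$-minor-free graph $G$ such that, if $G$ is contained in $H_1\boxtimes H_2\boxtimes K_c$ and $\tw(H_1)\leq t-5$, then $\tw(H_2)\geq t-3$.
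\end{thm}

\begin{cor}
\label{KtExact}
$\twtwa(\GG_{K_t})=t-4$ for every $t\geq16$.
\end{cor}

Theorem~\ref{KtUpper} also minimises the sum of the two treewidth bounds. Suppose that bounds $k_1\leq k_2$ suffice for all $K_t$-minor-free graphs, for some fixed $c$. Then $k_1\geq t-5$ by \cite{LNW}, and so $k_1+k_2\geq2t-8$ by Theorem~\ref{KtLower}. We do not determine the exact value for $6\leq t\leq15$; see Open Problem~\ref{SmallCases}.

\subsection{Excluding Other Graphs}

The \defn{apex-number} $a(X)$ of a graph $X$ is the least number of vertices whose deletion makes $X$ planar. The \defn{vertex-cover-number} $\tau(X)$ is the least number of vertices whose deletion leaves no edges. Liu, Norin and Wood~\cite{LNW} showed that $\twtwa(\GG_X)\leq\tau(X)$ for every $X$, and that $\twtwa(\GG_X)\geq a(X)-1$ if $X$ is $a(X)$-connected. We strengthen both statements.

\begin{thm}
\label{Upper}
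Let $s\geq3$ be an integer, and let $X$ be a graph from which at most $s$ vertices can be deleted to leave at most one edge. Then
\[\twtwa(\GG_X)\leq\max\{a(X),\,\ceil{s/2}+5\}.\]
\end{thm}

\begin{thm}
\label{Lower}
Let $\ell,c\in\NN$, and let $X$ be an $(\ell+1)$-connected graph with $a(X)\geq\ell+1$. There is an $X$-minor-free graph $G$ such that, if $G$ is contained in $H_1\boxtimes H_2\boxtimes K_c$ and $\tw(H_1)\leq\ell$, then $\tw(H_2)\geq\ell+2$. In particular, $\twtwa(\GG_X)\geq\ell+1$.
\end{thm}

For $X=K_t$ we have $a(X)=t-4$. Theorem~\ref{Upper} with $s=t-2$ gives the bound $\max\{t-4,\ceil{t/2}+4\}$, which equals $t-4$ for $t\geq16$. This proves Theorem~\ref{KtUpper}. Theorem~\ref{Lower} with $\ell=t-5$ is Theorem~\ref{KtLower}. More generally, taking $s=\tau(X)$ and $\ell=a(X)-1$ gives:

\begin{cor}
\label{Exact}
If $X$ is $a(X)$-connected and $3\leq\tau(X)\leq2a(X)-10$, then $\twtwa(\GG_X)=a(X)$.
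\end{cor}

For $t\geq s\geq3$, the graph $K_{s,t}$ is $s$-connected, with $\tau(K_{s,t})=s$ and $a(K_{s,t})=s-2$. Hence:

\begin{cor}
\label{KstExact}
$\twtwa(\GG_{K_{s,t}})=s-2$ whenever $t\geq s\geq14$.
\end{cor}

\subsection{Methods}

The upper bound in Theorem~\ref{Previous} is obtained by constructing $H_1$ and $H_2$ separately, so each factor pays in full for the excluded minor. We construct them together. Starting from an already embedded set of vertices, we repeatedly embed a bounded set that cuts the rest of the graph into pieces with small boundaries. This kind of recursion comes from work on underlying treewidth~\cite{ISW,UTW,GridRevisited}. Each such set uses a new vertex in one factor and an old vertex in the other, as in the embedding of a complete join in~\cite{LNW}. The cost is thereby shared between the factors, much as in the partition theorem of Ding, Oporowski, Sanders and Vertigan~\cite{DOSV}. This accounts for the term $\ceil{s/2}+5$.

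The term $a(X)$ comes from the parts of the graph with large treewidth. By a structure theorem of Dvo\v{r}\'ak and Thomas~\cite{DT}, these lie on surfaces and have at most $a(X)-1$ major apex vertices. (The same theorem underlies the proof of the Clustered Hadwiger Conjecture~\cite{DEMW}.) We reduce such a part to bounded treewidth by removing a set $F$ that is essentially a forest. The first factor holds the major apex vertices and $F$, which needs treewidth $a(X)$. There is no room for an extra vertex to represent the part of the surface surrounding $F$, so it borrows the first coordinate of a major apex vertex. The main difficulty is to keep this borrowing compatible with the vortices, and to stop its cost from accumulating along clique-sums.

Section~\ref{Basics} gives definitions and elementary lemmas. Section~\ref{UpperBounds} proves Theorem~\ref{Upper}. Section~\ref{LowerBounds} proves Theorem~\ref{Lower} and poses two open problems.

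\section{Basics}
\label{Basics}

\subsection{Definitions}

Graphs are finite and simple. A set $C\subseteq V(G)$ is \defn{connected} if it is non-empty and $G[C]$ is connected. We identify a component with its vertex-set. Let $N_G(C)$ be the set of vertices outside $C$ that have a neighbour in $C$; we say $C$ is \defn{adjacent} to these vertices. The complete join of graphs $A$ and $B$ is denoted by $A+B$.

A \defn{tree-decomposition} of $G$ is a family $(B_x:x\in V(T))$ of subsets of $V(G)$, called \defn{bags}, indexed by a tree $T$, such that both ends of each edge share a bag, and the nodes whose bags contain any given vertex form a non-empty subtree. The sets $B_x\cap B_y$ with $xy\in E(T)$ are its \defn{adhesion sets}. The \defn{treewidth} $\tw(G)$ is the least $w$ such that $G$ has a tree-decomposition with bags of size at most $w+1$. A \defn{tree-partition} of \defn{width} at most $c$ is a partition of the vertex-set into parts of size at most $c$, which can be ordered so that each part has edges to at most one earlier part. We use three standard facts.
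\begin{enumerate}[(F1)]
\item If $\FF$ is a family of connected sets in $G$ with no $n$ pairwise disjoint members, then every tree-decomposition of $G$ has at most $n-1$ bags whose union meets every member of $\FF$ \cite{RS}.
\item A graph with Euler genus at most $g$ has no $K_{3,2g+3}$ minor, by Euler's formula.
\item Graphs with bounded Euler genus and bounded radius have bounded treewidth \cite{Eppstein,DMW}.
\end{enumerate}

Consider functions $\phi_i:V(G)\to V(H_i)$ for $i\in\{1,2\}$. An edge $vw$ is \defn{respected} if $\phi_i(v)$ and $\phi_i(w)$ are equal or adjacent in $H_i$ for both values of $i$. A \defn{cell} is a maximal set of vertices on which $(\phi_1,\phi_2)$ is constant. As observed in \cite{LNW} in the language of partitions, $G$ is contained in $H_1\boxtimes H_2\boxtimes K_c$ if and only if there are such functions for which every edge is respected and every cell has size at most $c$.

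\subsection{Elementary Lemmas}

The first lemma combines (F1) with the usual closure under lowest common ancestors; see \cite{GridRevisited} for a similar use.

\begin{lem}
\label{Hitting}
Let $(B_x:x\in V(T))$ be a tree-decomposition of a graph $G$, let $W\subseteq V(G)$, and let $\FF$ be a family of connected sets with no $n$ pairwise disjoint members. There is a set $I$ of at most $2(n+|W|)$ nodes such that $Z:=\bigcup_{x\in I}B_x$ contains $W$ and meets every member of $\FF$, and the neighbourhood of each component of $G-Z$ lies in the union of at most two adhesion sets.
\end{lem}

\begin{proof}
Take the nodes given by (F1), and for each vertex of $W$ add a node whose bag contains it. Root $T$, and let $I$ be the closure of this set under lowest common ancestors. This at most doubles its size, and at most two edges join any component of $T-I$ to $I$. Let $Q$ be a component of $G-Z$. The nodes whose bags meet $Q$ lie in one component $T'$ of $T-I$. A vertex of $N_G(Q)$ is in a bag indexed by $T'$ and in a bag indexed by $I$, so it is in the adhesion set of an edge between $T'$ and $I$.
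\end{proof}

\begin{lem}
\label{Splitting}
Let $J$ be a graph with $\tw(J)\leq w$, and let $C$ be a connected set with $|N_J(C)|\leq h$. Let $\FF$ be a family of connected subsets of $C$ with no $n$ pairwise disjoint members. There is a non-empty set $Y\subseteq C$ with $|Y|\leq2(n+h+1)(w+1)$ such that every component $C'$ of $J[C\setminus Y]$ satisfies $|N_J(C')|\leq2w+2$ and $C'\notin\FF$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{Hitting} to an optimal tree-decomposition of $J$, with $W:=N_J(C)\cup\{v\}$ for any $v\in C$. Let $Y:=Z\cap C$. Each component of $J[C\setminus Y]$ is a component of $J-Z$.
\end{proof}

Say a graph is \defn{$(s,n)$-tame} if, for every set $S$ of $s$ vertices and every connected set $C$ disjoint from $S$, there are no $n$ pairwise disjoint connected subsets of $C$ that are each adjacent to every vertex of $S$. The idea of using the connectivity of $C$ to gain an edge in the next lemma is from \cite{ISW}.

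\begin{lem}
\label{Tame}
If deleting at most $s$ vertices from $X$ leaves at most one edge, then every $X$-minor-free graph is $(s,n)$-tame, where $n:=s+|V(X)|+2$.
\end{lem}

\begin{proof}
Suppose that $S$, $C$ and $C_1,\dots,C_n$ violate the definition. Since $C$ is connected, we may enlarge the $C_i$ so that they partition $C$. Then two of them are joined by an edge. Contract $s$ of the others into distinct vertices of $S$, which makes $S$ a clique, and contract each remaining $C_i$ to a vertex. We obtain $K_s+A$ as a minor, where $A$ has $|V(X)|+2$ vertices and at least one edge. This graph contains $X$.
\end{proof}

For $B\subseteq V(G)$, let $G\langle B\rangle$ be obtained from $G[B]$ by making $N_G(Q)$ a clique for each component $Q$ of $G-B$.

\begin{lem}
\label{TameTorso}
If $G$ is $(s,n)$-tame and $J$ is an induced subgraph of $G\langle B\rangle$ with $\tw(J)\leq w$, then $J$ is $(s,n(w+1))$-tame.
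\end{lem}

\begin{proof}
Suppose that $S$, $C$ and $n(w+1)$ subsets of $C$ violate the definition in $J$. Every minor of $J$ is $(w+1)$-colourable, so $n$ of these subsets, say $C_1,\dots,C_n$, have no edges of $J$ between them. For a connected set $D$ in $J$, let $\widehat D$ be the union of $D$ and all components of $G-B$ that have a neighbour in $D$. Then $\widehat D$ is connected in $G$, and $N_J(D)\subseteq N_G(\widehat D)$. The sets $\widehat C_1,\dots,\widehat C_n$ are pairwise disjoint, since a component of $G-B$ lying in two of them would create an edge of $J$ between the corresponding $C_i$. They are subsets of $\widehat C$, which avoids $S$. This contradicts the tameness of $G$.
\end{proof}

\section{Upper Bounds}
\label{UpperBounds}

This section proves Theorem~\ref{Upper}. The first two subsections find the set $F$ described in Section~\ref{Intro}, and the last two build the product.

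\subsection{Graphs on Surfaces}

It is well known that deleting alternate BFS layers from a graph of bounded genus leaves a graph of bounded treewidth (compare \cite{DDOSRSV}). We need the deleted set to have a tree-partition of bounded width, so we leave a few gaps in each deleted layer. For planar graphs, and without the condition involving $\rho$, the next lemma follows from Thomassen's partition into two triangle-forests~\cite{Thomassen}, which is the tool behind Theorem~\ref{Planar}(a).

\begin{lem}
\label{Barrier}
For any integer $g\geq0$ there exists $c\in\NN$ such that, for every connected graph $G$ with Euler genus at most $g$ and every $\rho\in V(G)$, there is a set $F$ of vertices at distance at least $4$ from $\rho$, such that $G[F]$ has a tree-partition of width at most $c$ and $\tw(G-F)\leq c$.
\end{lem}

\begin{proof}
By (F3), choose $w$ so that graphs with Euler genus at most $g$ and radius at most 5 have treewidth at most $w$. Let $n:=2g+3$. Let $L_i$ be the set of vertices at distance $i$ from $\rho$. For even $i\geq4$, let $\KK_i$ be the set of components of $G[L_{i+1}\cup L_{i+2}\cup\cdots]$.

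Fix an even $i\geq4$. Let $J$ be obtained from $G[L_i\cup L_{i+1}\cup\cdots]$ by contracting each member of $\KK_i$ to a vertex. The contracted vertices are pairwise non-adjacent. Contracting $L_0\cup\dots\cup L_{i-1}$ shows that $J$, together with a new vertex adjacent to all of $L_i$, is a minor of $G$ with radius at most 2. So $\tw(J)\leq w$, and (F2) gives the following.
\begin{enumerate}
\item[($\star$)] For distinct $u,v\in V(J)$, there are no $n$ pairwise disjoint connected sets in $J-\{u,v\}$ that each meet $L_i$ and are adjacent to both $u$ and $v$.
\end{enumerate}

We build a rooted forest of connected sets $C$ in $J$, each with $|N_J(C)|\leq2w+2$. The roots are the components of $J$. Given $C$, apply Lemma~\ref{Splitting} to the family of connected subsets of $C$ that meet $L_i$ and are adjacent to at least two vertices of $N_J(C)$. By ($\star$), this family has no $n(2w+2)^2$ pairwise disjoint members. So we obtain a non-empty set $Y_C\subseteq C$ of size at most some $c_0=c_0(g)$. The children of $C$ are the components of $J[C\setminus Y_C]$. The sets $Y_C$ partition $V(J)$, and an edge between $Y_C$ and $Y_{C'}$ is only possible if one of $C,C'$ is an ancestor of the other. If $C$ is a child of $C'$, then $N_J(C)\subseteq N_J(C')\cup Y_{C'}$, and
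\begin{equation}
\label{OneOld}
|N_J(C)\cap N_J(C')|\leq1\quad\text{whenever } C\cap L_i\neq\emptyset.
\end{equation}
Working down from the roots, \defn{select} $C$ if $N_J(C)$ meets $Y_{C'}\cap L_i$ for at most one selected proper ancestor $C'$. Let $F_i$ be the union of the sets $Y_C\cap L_i$ over all selected $C$. These sets form a tree-partition of $G[F_i]$ of width at most $c_0$.

We now bound the number of neighbours in $L_i\setminus F_i$ of a contracted vertex $d$. Say $d\in Y_{C_0}$. Each such neighbour lies in $N_J(C_0)\cup Y_{C_0}$, or in $Y_C$ for an unselected proper descendant $C$ of $C_0$. Consider such a set $C$, with parent $C'$. Then $C$ meets $L_i$ and $d\in N_J(C)$. Since $C$ is unselected, $N_J(C)$ contains a vertex $u\in L_i\setminus Y_{C'}$, and so $u\in N_J(C')$. If $C'\neq C_0$, then $d\in N_J(C')$ as well, contradicting \eqref{OneOld}. Thus $C$ is a child of $C_0$ that is adjacent to $d$ and to a vertex of $N_J(C_0)$. By ($\star$), there are at most $n(2w+2)$ such sets $C$. Hence every $K\in\KK_i$ satisfies
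\[|N_G(K)\setminus F_i|\leq c_1:=2w+2+c_0+n(2w+2)c_0.\]

Let $F:=F_4\cup F_6\cup\cdots$. No edge joins two different sets $F_i$, so $G[F]$ has a tree-partition of width at most $c_0$. It remains to bound $\tw(G-F)$. Let $\KK_2:=\{V(G)\}$. For even $i\geq2$ and $K\in\KK_i$, let $G_K$ be obtained from $G[K]$ by contracting each $K'\in\KK_{i+2}$ with $K'\subseteq K$. If $i=2$, then $G_K$ has radius at most 5. Otherwise, contracting $L_0\cup\dots\cup L_i$ shows that $G_K$ is a subgraph of a minor of $G$ with radius at most 3. So $\tw(G_K)\leq w$.

In an optimal tree-decomposition of $G_K$, delete the vertices of $F$, replace each contracted vertex $K'$ by the set $N_G(K')\setminus F$, and add $N_G(K)\setminus F$ to every bag. The bags containing any given vertex still form a subtree, since $K'$ is adjacent in $G_K$ to each vertex that replaces it. For each $K'$ as above, join a node whose bag contains $N_G(K')\setminus F$ to any node of the decomposition constructed for $K'$. The result is a tree-decomposition of $G-F$ with bags of size at most $c_1(w+2)$.
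\end{proof}

\subsection{Almost-Embedded Graphs}

For $b\in\NN$, a graph $\Gamma$ is \defn{$b$-almost-embedded} if it comes with a set $A$ of at most $b$ \defn{apex} vertices and subgraphs $\Gamma_0,\dots,\Gamma_m$, where $m\leq b$ and $\Gamma-A=\Gamma_0\cup\dots\cup\Gamma_m$, such that:
\begin{itemize}
\item $\Gamma_0$, which may be empty, is embedded in a surface of Euler genus at most $b$;
\item the \defn{vortices} $\Gamma_1,\dots,\Gamma_m$ are pairwise vertex-disjoint;
\item there are pairwise disjoint closed discs $\Delta_1,\dots,\Delta_m$ in the surface, where $\Delta_j$ meets $\Gamma_0$ precisely in the \defn{boundary vertices} $V(\Gamma_0)\cap V(\Gamma_j)$, which lie on the boundary of $\Delta_j$;
\item if $v_1,\dots,v_n$ are the boundary vertices of $\Gamma_j$ in order around $\Delta_j$, then $\Gamma_j$ has a path-decomposition with $n$ bags, each of size at most $b$, whose $i$-th bag contains $v_i$.
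\end{itemize}
An apex vertex is \defn{major} if it has a neighbour that is neither an apex vertex nor in a vortex. Say $\Gamma$ is \defn{facial} if every triangle of $\Gamma_0$ bounds a face. In this case $\Gamma_0$ contains no $K_5$, since an edge is on at most two faces.

We use the following theorem of Dvo\v{r}\'ak and Thomas, restated with tree-decompositions in place of clique-sums.

\begin{thm}[{\cite[Theorem~12]{DT}}]
\label{Structure}
For every graph $X$ there exists $b\in\NN$ such that every $X$-minor-free graph $G$ has a tree-decomposition $(B_x:x\in V(T))$ with the following property. For each node $x$ there is a facial $b$-almost-embedded graph $G_x\supseteq G[B_x]$ with vertex-set $B_x$, which has at most $\max\{a(X)-1,0\}$ major apex vertices, and in which $B_x\cap B_y$ is a clique for each $xy\in E(T)$.
\end{thm}

Cliques in a $b$-almost-embedded graph have size bounded by a function of $b$ \cite[Lemma~21]{DMW}. So the adhesion sets in Theorem~\ref{Structure} have size bounded by a function of $X$. The next lemma contains everything else that we need about almost-embedded graphs.

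\begin{lem}
\label{Piece}
For any $b,h\in\NN$ there exist $w,n\in\NN$ such that the following holds. Let $\Gamma$ be a facial $b$-almost-embedded graph with apex set $A$ and set $M$ of major apex vertices. Let $A\subseteq W\subseteq V(\Gamma)$ with $|W|\leq h$. Then there are disjoint sets $U,F\subseteq V(\Gamma)\setminus W$ such that:
\begin{enumerate}[(a)]
\item $\Gamma[F]$ has a tree-partition of width at most $w$;
\item $N_\Gamma(F)\subseteq U\cup M$;
\item if a clique $K$ of $\Gamma$ meets $U\cup F$, then $|K\setminus M|\leq4$ and $(K\setminus M)\cap W=\emptyset$;
\item $\tw(\Gamma-F)\leq w$;
\item for any set $S$ of three vertices of $U$, the graph $\Gamma-(F\cup W\cup S)$ has no $n$ pairwise disjoint connected sets that are each adjacent in $\Gamma$ to every vertex of $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $\Gamma_0$. Inside each disc $\Delta_j$, join consecutive boundary vertices (unless they are already adjacent), and add a new vertex adjacent to all boundary vertices of $\Gamma_j$. Add a vertex $\rho$ adjacent to these new vertices and to every vertex of $W\cap V(\Gamma_0)$; each edge at $\rho$ costs at most one handle. Contract the new vertices into $\rho$, and add edges within faces until the graph is connected. The resulting graph $\Gamma^+$ has Euler genus at most $g:=3b+2h$.

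Let $F$ and $c$ be given by Lemma~\ref{Barrier} for $\Gamma^+$ and $\rho$. Let $U$ be the set of vertices outside $F$ at distance at least 3 from $\rho$ in $\Gamma^+$. Then (a) holds if $w\geq c$. A vertex at distance at least 2 from $\rho$ is not in $W$ and not in a vortex, so each of its edges in $\Gamma$ either belongs to $\Gamma_0$ or goes to $M$. This gives (b). If $K$ is as in (c), then every vertex of $K\setminus M$ is at distance at least 2 from $\rho$. So $K\setminus M$ avoids $W$ and is a clique of $\Gamma_0$, which gives (c).

For $v\in V(\Gamma)\setminus(A\cup F)$, define $\iota(v)\subseteq V(\Gamma^+)$ as follows. If $v$ is in a vortex, then $\iota(v)$ is the set of boundary vertices $v_i$ of that vortex such that its $i$-th bag contains $v$. Otherwise $\iota(v):=\{v\}$. Each $\iota(v)$ is connected in $\Gamma^+-F$, and contains $v$ if $v\in V(\Gamma_0)$. Each vertex of $\Gamma^+$ lies in at most $b$ of these sets. If $uv$ is an edge of $\Gamma-(A\cup F)$, then $\iota(u)$ and $\iota(v)$ intersect or are joined by an edge. Take a tree-decomposition of $\Gamma^+-F$ with bags of size at most $c+1$. Replacing each bag $B$ by $A\cup\{v:\iota(v)\cap B\neq\emptyset\}$ gives a tree-decomposition of $\Gamma-F$. So (d) holds with $w:=b(c+2)$.

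Finally, consider pairwise disjoint connected sets $C_1,\dots,C_n$ as in (e). Each set $\iota(C_j):=\bigcup_{v\in C_j}\iota(v)$ is connected in $\Gamma^+-F$, avoids $S$, and is adjacent to every vertex of $S$. By (F2), no $2g+3$ of these sets are pairwise disjoint. By (F1), some set of at most $(2g+2)(c+1)$ vertices meets them all. Each vertex is in at most $b$ of them, so $n\leq b(2g+2)(c+1)$. Hence (e) holds for any larger $n$.
\end{proof}

\subsection{Frames and Rounds}

Fix integers $s\geq3$ and $k\geq\ceil{s/2}+5$, and a graph $G$. We construct $H_1$, $H_2$, $\phi_1$ and $\phi_2$ gradually. To \defn{place} a vertex $v$ at $(x,y)$ is to set $\phi_1(v):=x$ and $\phi_2(v):=y$. Each $H_i$ starts as a single vertex, and changes only by being \defn{extended} at a clique of size at most $k$, which means adding a new vertex whose neighbourhood is that clique. Thus $\tw(H_i)\leq k$ throughout.

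The construction proceeds in \defn{rounds}. In a round we extend one or both factors and place some vertices, each of which must use a coordinate created in that round. The round in which a vertex is placed is therefore determined by its two coordinates. So if each round places at most $c$ vertices, then every cell has size at most $c$.

A \defn{frame} is a pair $P=(P_1,P_2)$, where $P_i\subseteq V(H_i)$ and $|P_i|\leq2$. It \defn{covers} a set $R$ of placed vertices if each $v\in R$ satisfies $\phi_1(v)\in P_1$ or $\phi_2(v)\in P_2$. In this case, define
\[\load_P(R):=|\phi_1(R)\setminus P_1|+|\phi_2(R)\setminus P_2|.\]
This quantity is monotone and subadditive in $R$, and it is at most 1 if $R$ lies in one cell. In particular, $\load_P(R)\leq|R|$.

Suppose we are given a frame $P$, vertices $p\in P_1$, $q\in P_2$ and $r\in V(H_1)$, and a set $U\subseteq V(G)$. A set $R$ of placed vertices is \defn{admissible} with respect to this data if:
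\begin{enumerate}[(R1)]
\item $\phi_1(R)\cup\{p,r\}$ is a clique in $H_1$, and $\phi_2(R)\cup\{q\}$ is a clique in $H_2$;
\item $P$ covers $R\setminus U$, and $\phi_1(v)=r$ for each $v\in R\cap U$;
\item $|\phi_2(R\setminus U)\cup\{q\}|\leq k-3$.
\end{enumerate}
Subsets of admissible sets are admissible, and every edge within an admissible set is respected. Vertices of $U$ are obliged to use the first coordinate $r$, and (R3) reserves room for them in the second factor.

\begin{lem}
\label{Round}
Let $R$ be admissible, with $\load_P(R\setminus U)\leq s+2$ and $|\phi_2(R\cap U)|\leq3$. Then any set $Y$ of unplaced vertices can be placed in one round so that $R\cup Y$ is admissible, each of $Y\cap U$ and $Y\setminus U$ lies in one cell, and each $v\in Y\setminus U$ satisfies $\phi_1(v)=p$ or $\phi_2(v)=q$.
\end{lem}

\begin{proof}
Let $Q_1:=\phi_1(R)\cup\{p,r\}$ and $Q_2:=\phi_2(R)\cup\{q\}$. By (R3), $|Q_2|\leq k$. Extend $H_2$ at $Q_2$ by a vertex $y$, and place $Y\cap U$ at $(r,y)$.

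If $|Q_1|\leq k$, then extend $H_1$ at $Q_1$ by a vertex $x$, and place $Y\setminus U$ at $(x,q)$. Then (R1)--(R3) hold for $R\cup Y$.

Now assume that $|Q_1|\geq k+1$. Place $Y\setminus U$ at $(p,y)$. Again (R1) and (R2) hold for $R\cup Y$. By (R2), $Q_1\subseteq\phi_1(R\setminus U)\cup P_1\cup\{r\}$, so $|\phi_1(R\setminus U)\setminus P_1|\geq k-2$. Since $2k\geq s+10$,
\[|\phi_2(R\setminus U)\setminus P_2|\leq(s+2)-(k-2)\leq k-6.\]
Thus $|\phi_2(R\setminus U)\cup\{q\}|\leq k-4$. Adding $y$ to this set shows that (R3) holds for $R\cup Y$.
\end{proof}

\subsection{Excluding a Minor}

We now combine the above results.

\begin{proof}[Proof of Theorem~\ref{Upper}]
Let $k:=\max\{a(X),\ceil{s/2}+5\}$ and $\mu:=\max\{a(X)-1,0\}$. Deleting at most $s-2$ vertices from $X$ leaves a subgraph of the complete join of $K_2$ and a path, which is planar. So $a(X)\leq s-2$, and
\begin{equation}
\label{Majors}
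\mu\leq s-3\quad\text{and}\quad\mu\leq k-1.
\end{equation}
In this proof, `bounded' means bounded by a function of $X$ and $s$.

Let $G$ be an $X$-minor-free graph. By taking disjoint unions of factors, we may assume that $G$ is connected. Let $(B_x:x\in V(T))$ and the graphs $G_x$ be given by Theorem~\ref{Structure}. Let $A_x$ be the apex set of $G_x$, and let $M_x$ be its set of major apex vertices. Choose a bounded $h\geq1$ so that the union of any two adhesion sets has size at most $h$.

A set $W$ of placed vertices is \defn{good} if $1\leq|W|\leq h$, both $\phi_1(W)$ and $\phi_2(W)$ are cliques, and some frame $P$ covers $W$ with $\load_P(W)\leq s+1$. A good set stays good as the construction continues.

\begin{claim}
If $C$ is a connected set of unplaced vertices and $N_G(C)$ is good, then $C$ can be placed in a sequence of rounds of bounded size, so that every edge with an end in $C$ is respected.
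\end{claim}

The theorem follows from the claim: create the initial vertices of $H_1$ and $H_2$, place one vertex $v_0$ of $G$ there, and apply the claim to each component of $G-v_0$. We prove the claim by induction on $|C|$. The bound on the size of a round will not depend on $|C|$. Let $W:=N_G(C)$.

\medskip\noindent\textbf{Step 1. Choosing bags.}
Let $\FF$ be the family of connected subsets of $C$ that are adjacent to at least $s$ vertices of $W$. Since $|W|\leq h$, Lemma~\ref{Tame} shows that the number of pairwise disjoint members of $\FF$ is bounded. Apply Lemma~\ref{Hitting} to $\FF$ and $W\cup\{v\}$, for any $v\in C$. We obtain a bounded set $I$ of nodes, such that $Z:=\bigcup_{x\in I}B_x$ contains $W$ and meets $C$. Call the components of $G[C\setminus Z]$ \defn{remainders}. Each remainder $Q$ is a component of $G-Z$ and is not in $\FF$, so
\begin{equation}
\label{Remainder}
|Q|<|C|,\qquad 1\leq|N_G(Q)|\leq h,\qquad|N_G(Q)\cap W|\leq s-1.
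\end{equation}
We will place $C\cap Z$ so that every edge within $W\cup(C\cap Z)$ is respected, and $N_G(Q)$ is good for every remainder $Q$. Applying induction to each remainder then completes the proof.

For distinct $x,y\in I$, let $S_{xy}\subseteq B_x$ be the adhesion set of the first edge on the path from $x$ to $y$ in $T$. Let $D$ be the set of vertices of $C$ that lie in some $A_x$ with $x\in I$, or in some $S_{xy}$. Then $D\subseteq Z$ and $|D|$ is bounded.

\medskip\noindent\textbf{Step 2. Placing $D$.}
Let $P$ be a frame showing that $W$ is good. We may assume that $\emptyset\neq P_i\subseteq\phi_i(W)$ for each $i$, since neither discarding elements outside $\phi_i(W)$ nor adding an element to an empty $P_i$ increases the load or uncovers a vertex. Pick $p\in P_1$ and $q\in P_2$. We have $|\phi_1(W)|+|\phi_2(W)|\leq s+5$. The claim is symmetric in the two factors, so we may assume that
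\[|\phi_2(W)|\leq\lfloor(s+5)/2\rfloor=\ceil{s/2}+2\leq k-3.\]
Thus $W$ is admissible with $r=p$ and $U=\emptyset$. Place $D$ using Lemma~\ref{Round}. Now $W\cup D$ is admissible, $D$ lies in one cell, and $\load_P(W\cup D)\leq s+2$.

We treat the components $C'$ of $G[C\setminus D]$ one at a time. Let $W':=N_G(C')$, so $W'\subseteq W\cup D$. If $C'$ avoids $Z$, then $C'$ is a remainder, and $\load_P(W')\leq(s-1)+1$ by \eqref{Remainder}. So $W'$ is good. From now on, assume that $C'$ meets $B_x$ for some $x\in I$.

\medskip\noindent\textbf{Step 3. The structure of $C'$.}
Let $B:=(C'\cap Z)\cup W'$. We first show that $B\subseteq B_x$. Otherwise, since $B\subseteq Z$, some $v\in B$ lies in $B_y\setminus B_x$ for some $y\in I$. The connected set $C'\cup\{v\}$ meets $B_x$ and $B_y$, so it meets $S_{xy}$. But $S_{xy}$ avoids $C'$ by the definition of $D$, and $v\notin S_{xy}$. This contradiction shows that $B\subseteq B_x$.

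Let $G':=G[C'\cup W']$ and $\Gamma:=G'\langle B\rangle$. The components of $G'-B$ are the remainders $Q$ inside $C'$, and $N_{G'}(Q)=N_G(Q)$. Each such $Q$ avoids $B_x$ and has $N_G(Q)\subseteq B_x$, so $N_G(Q)$ lies in an adhesion set at $x$. Hence $\Gamma$ is a subgraph of $G_x$.

Apply Lemma~\ref{Piece} to $G_x$ and the bounded set $A_x\cup W'$, which is disjoint from $C'$. Let $U$ and $F$ be the intersections with $B$ of the resulting sets, and let $M:=M_x\cap B$. Then $U\cup F\subseteq C'$ and $M\subseteq W'$. Properties (a)--(e) of Lemma~\ref{Piece} pass to subgraphs, so they hold for $\Gamma,W',M,U,F$, with $w$ and $n$ bounded. Let $J:=\Gamma-F$. Then $\tw(J)\leq w$, and by Lemmas~\ref{Tame} and~\ref{TameTorso}, $J$ is $(s,n')$-tame for some bounded $n'$.

Choose $r\in V(H_1)$ as follows. If $M=\emptyset$, let $r:=p$. Otherwise choose $r\in\phi_1(M)$, with $r\in P_1$ if possible. For the rest of the treatment of $C'$, admissibility refers to $P,p,q,r,U$. The set $W'$ is admissible, since it avoids $U$ and the clique $\phi_1(W\cup D)$ contains $p$ and $r$.

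\medskip\noindent\textbf{Step 4. Placing $J-W'$.}
Call a connected set $E$ of unplaced vertices of $J$ \defn{ready} if $R:=N_J(E)$ is admissible and
\[|R|\leq\max\{|W'|,2w+2\},\qquad\load_P(R\setminus U)\leq s+2,\qquad|\phi_2(R\cap U)|\leq3.\]
Every component of $J-W'$ is ready.

Given a ready set $E$, consider the family of connected subsets of $E$ that are adjacent in $J$ to at least $s$ vertices of $N_J(E)$, or to at least three vertices of $N_J(E)\cap U$. By the tameness of $J$ and Lemma~\ref{Piece}(e), the number of pairwise disjoint members of this family is bounded. Let $Y_E\subseteq E$ be the bounded non-empty set given by Lemma~\ref{Splitting}. Place $Y_E$ using Lemma~\ref{Round} with $R=N_J(E)$.

Let $E'$ be a component of $J[E\setminus Y_E]$. Then $N_J(E')$ has size at most $2w+2$, and is a subset of the admissible set $N_J(E)\cup Y_E$. It has at most $s-1$ vertices in $N_J(E)$, at most two of which are in $U$. Since each of $Y_E\setminus U$ and $Y_E\cap U$ lies in one cell,
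\begin{equation}
\label{Deeper}
\load_P(N_J(E')\setminus U)\leq s\qquad\text{and}\qquad|\phi_2(N_J(E')\cap U)|\leq3.
\end{equation}
So $E'$ is ready. Continue in this way until all of $J$ is placed.

Let $K$ be a clique of $J$ with $K\not\subseteq W'$, and let $Y_E$ be the last set placed that meets $K$. Every vertex of $K$ is in $E\cup N_J(E)$, and the vertices of $E\setminus Y_E$ are placed later. Hence
\begin{equation}
\label{LastRound}
K\subseteq N_J(E)\cup Y_E.
\end{equation}
This set is admissible, as is $W'$, so every edge of $J$ is respected.

\medskip\noindent\textbf{Step 5. Placing $F$.}
Let $K_0:=\phi_1(M)\cup\{r\}$, which is a clique in $H_1$. By the choice of $r$ and \eqref{Majors}, $|K_0|\leq\max\{\mu,1\}\leq k-1$. Take the parts of the tree-partition of $\Gamma[F]$ in order, using one round for each part. If the current part has no edge to an earlier part, extend $H_1$ at $K_0$. Otherwise, extend $H_1$ at $K_0\cup\{z'\}$, where $z'$ is the first coordinate of the unique such earlier part; this is a clique of size at most $k$. In both cases, place the current part at $(z,q)$, where $z$ is the new vertex.

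Edges within $F$ are respected by construction. By Lemma~\ref{Piece}(b), any other edge of $\Gamma$ with an end in $F$ has its other end $v$ in $U\cup M$. Then $\phi_1(v)\in K_0$, and $\phi_2(v)$ is equal or adjacent to $q$ by (R1). Therefore every edge of $\Gamma$ is respected.

\medskip\noindent\textbf{Step 6. The remainders.}
Let $Q\subseteq C'$ be a remainder, and let $K:=N_G(Q)$. Since $K$ is a clique in $\Gamma$, both $\phi_1(K)$ and $\phi_2(K)$ are cliques. By \eqref{Remainder}, it remains to find a frame that covers $K$ with load at most $s+1$.

First suppose that $K$ avoids $U\cup F$. Then $K$ is a clique of $J$, and $K\not\subseteq W'$ since $C'$ is connected and $Q\neq C'$. Let $E$ be as in \eqref{LastRound}. By (R2), $P$ covers $K$. If $E$ is a component of $J-W'$, then $K\subseteq W\cup D\cup(Y_E\setminus U)$, so $\load_P(K)\leq(s-1)+1+1$ by \eqref{Remainder}. Otherwise $\load_P(N_J(E)\setminus U)\leq s$ by \eqref{Deeper}, and again $\load_P(K)\leq s+1$.

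Now suppose that $K$ meets $U\cup F$. By Lemma~\ref{Piece}(c) and \eqref{Majors}, $|K|\leq\mu+4\leq s+1$. So any frame that covers $K$ will do. By Lemma~\ref{Piece}(c) again, each $v\in K\setminus M$ was placed in Step~4 or Step~5, so $\phi_1(v)\in\{p,r\}$ or $\phi_2(v)=q$. Also, $P$ covers $M$. If $r\in P_1$, then $P$ covers $K$. If $r\notin P_1$, then $\phi_1(M)\cap P_1=\emptyset$ by the choice of $r$, and so $\phi_2(M)\subseteq P_2$. In this case the frame $(\{p,r\},P_2)$ covers $K$.

Thus $N_G(Q)$ is good for every remainder $Q$. Every edge within $W\cup(C\cap Z)$ lies within $W\cup D$ or in the graph $\Gamma$ of some $C'$, so it is respected. This proves the claim and the theorem.
\end{proof}

\section{Lower Bounds}
\label{LowerBounds}

This section proves Theorem~\ref{Lower}. As in the lower bound of Liu, Norin and Wood~\cite{LNW}, we repeatedly attach a planar graph to every small clique, and so obtain an $\ell$-clique with distinct first coordinates. The new step is to exchange its vertices one at a time until its second coordinates are also distinct. The planar graph attached to the final clique then contradicts Theorem~\ref{Planar}(b).

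The exchange relies on the following consequence of the Hex Lemma. A \defn{triangulated grid} is obtained from a rectangular grid by adding one diagonal to each internal face.

\begin{lem}
\label{Hex}
Let $m,b\in\NN$, and let $\Pi$ be a triangulated grid with $(m+1)(b+1)$ rows and equally many columns. If $Y\subseteq V(\Pi)$ and every component of $\Pi[Y]$ has at most $m$ vertices, then $\tw(\Pi-Y)\geq b$.
\end{lem}

\begin{proof}
Divide $\Pi$ into $b+1$ strips, each of $m+1$ consecutive columns. No path in $\Pi[Y]$ crosses a strip from left to right. By the Hex Lemma~\cite{Gale}, each strip contains a top-to-bottom path that avoids $Y$. Similarly, $\Pi-Y$ contains $b+1$ pairwise disjoint left-to-right paths. By planarity, each path of the first kind meets each path of the second kind. So the unions of one path of each kind are connected and pairwise intersecting. By (F1) with $n=2$, every tree-decomposition of $\Pi-Y$ has a bag that meets all these unions. A set of at most $b$ vertices misses a path of each kind, so this bag has size at least $b+1$.
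\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lower}]
Let $\Pi$ be the disjoint union of the grid in Lemma~\ref{Hex}, with $m:=\ell c$ and $b:=(\ell+2)\ell c$, and the planar graph in Theorem~\ref{Planar}(b) for the constant $\ell^2c$. Let $G_0:=K_1$. Obtain $G_{j+1}$ from $G_j$ by adding, for each non-empty clique $S$ of $G_j$ with $|S|\leq\ell$, a new copy of $\Pi$ complete to $S$. Let $G:=G_{2\ell-1}$.

Each graph $K_{|S|}+\Pi$ has apex-number at most $\ell$, so it is $X$-minor-free. Since $X$ is $(\ell+1)$-connected, pasting $X$-minor-free graphs on cliques of size at most $\ell$ gives an $X$-minor-free graph (see \cite{LNW} for a proof). Hence $G$ is $X$-minor-free.

Suppose for the sake of contradiction that $G$ is contained in $H_1\boxtimes H_2\boxtimes K_c$, where $\tw(H_1)\leq\ell$ and $\tw(H_2)\leq\ell+1$. Let $\phi_1$ and $\phi_2$ be the coordinate functions. Consider a clique $S$ of $G_j$ with $1\leq|S|\leq\ell$ and $j\leq2\ell-2$, and let $\Pi_S$ be the copy of $\Pi$ attached to $S$ in forming $G_{j+1}$. Call a vertex $v$ of $\Pi_S$ \defn{$i$-new} if $\phi_i(v)\notin\phi_i(S)$. The vertices of $\Pi_S$ that are not 1-new induce a graph contained in $H_2\boxtimes K_{\ell c}$, which has treewidth less than $(\ell+2)\ell c=b$. By Lemma~\ref{Hex},
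\begin{enumerate}
\item[($\dagger$)] $\Pi_S$ contains a connected set of more than $\ell c$ vertices, all of which are 1-new.
\end{enumerate}
Starting with $S=V(G_0)$ and repeatedly adding a 1-new vertex, we find a clique $S$ in $G_{\ell-1}$ with $|S|=|\phi_1(S)|=\ell$.

Whenever $|S|=|\phi_1(S)|=\ell$, adjacent 1-new vertices of $\Pi_S$ have the same first coordinate, as otherwise $H_1$ contains $K_{\ell+2}$. So $\phi_1$ is constant on the set in ($\dagger$). Since cells have size at most $c$, this set has more than $\ell$ distinct second coordinates. Hence it contains a vertex $v$ that is both 1-new and 2-new. If $|\phi_2(S)|<\ell$, choose $u\in S$ with the same second coordinate as another vertex of $S$, and replace $S$ by the clique $(S\setminus\{u\})\cup\{v\}$. This preserves $|S|=|\phi_1(S)|=\ell$ and increases $|\phi_2(S)|$. After at most $\ell-1$ exchanges, we have a clique $S$ in $G_{2\ell-2}$ with
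\[|S|=|\phi_1(S)|=|\phi_2(S)|=\ell.\]

For $i\in\{1,2\}$, let $A_i$ be the subgraph of $H_i$ induced by the images of the $i$-new vertices of $\Pi_S$. Then $H_i$ contains $A_i+K_\ell$, so $\tw(A_i)\leq\tw(H_i)-\ell$. Thus $A_1+K_1$ is a star, and $\tw(A_2+K_1)\leq2$. Map $\Pi_S$ to $A_i+K_1$ by sending each $i$-new vertex $v$ to $\phi_i(v)$, and every other vertex to the added dominant vertex. Every edge is respected, and each new cell lies in the union of at most $\ell^2$ old cells. So $\Pi$ is contained in $(A_1+K_1)\boxtimes(A_2+K_1)\boxtimes K_{\ell^2c}$. This contradicts the choice of $\Pi$.
\end{proof}

We conclude with two open problems. For $6\leq t\leq15$, Theorems~\ref{Previous} and~\ref{KtLower} show that $\twtwa(\GG_{K_t})\in\{t-4,t-3,t-2\}$, and Theorem~\ref{Upper} excludes the value $t-2$ when $t\in\{14,15\}$. Graphs of treewidth $t-2$ are $K_t$-minor-free and give the lower bound $\ceil{(t-1)/2}$ \cite{LNW}, so the value $t-4$ is impossible for $t\leq6$.

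\begin{open}
\label{SmallCases}
Is $\twtwa(\GG_{K_t})=t-4$ for $7\leq t\leq15$?
\end{open}

Theorem~\ref{KtLower} leaves room for an unbalanced product.

\begin{open}
For large $t$, is every $K_t$-minor-free graph contained in $H_1\boxtimes H_2\boxtimes K_{c(t)}$, where $\tw(H_1)\leq t-5$ and $\tw(H_2)\leq t-3$?
\end{open}

\end{document}
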